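\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathbb{V}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\title{\textbf{Large deviations, dependence and broken scale invariance\\
in random $m$-ary search trees}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine precise large deviations for the space requirement of random
$m$-ary search trees, for every $m\ge3$ and all but countably many slopes, and
we describe the top of a tree conditioned on such a deviation. For $m\le13$, a
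small linear deviation leaves the top unchanged and only shifts the limit law
of the path length. For $m\ge14$, it breaks scale invariance: the moment
generating function has a non-constant log-periodic factor at every nonzero real
argument, and the relative sizes of the subtrees of the root oscillate with
$\log n$. The oscillation does not fade as the slope of the deviation tends to
zero. For $14\le m\le26$, independence persists up to deviations of the exact
order $n^{2-\alpha}$, where $\alpha$ is the real part of the second indicial
root. The proofs combine the Poincar\'e--Bendixson theory of cyclic feedback
systems with local limit theorems for exponentially tilted trees.
\end{abstract}

\section{Introduction}

The number $S_n$ of nodes in a random $m$-ary search tree on $n$ keys, called
its space requirement, is the standard example of a phase change in the analysis
of algorithms. Its mean is asymptotic to $\phi n$ for a constant $\phi$. Its
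fluctuations are Gaussian for $3\le m\le26$ and oscillate for $m\ge27$
\cite{MP,CH}. Chern, Fuchs, Hwang and Neininger \cite{CFHN} showed that the same
threshold governs dependence: $S_n$ and the total path length $K_n$ are
asymptotically independent for $m\le26$ and correlated for $m\ge27$. They also
found that the covariance changes its order earlier, at $m=14$. This earlier
change leaves no trace in their limit laws.

These results concern typical trees. We ask what a tree looks like when its
space requirement is \emph{not} typical. The value of $S_n$ is determined by the
smallest subtrees, so one might expect an atypical value to be produced near the
leaves and to be invisible at the root. This expectation is correct for small
linear deviations if and only if $m\le13$.

More precisely, let $\Delta_n(k)$ be the total variation distance between the
law of the sizes of the subtrees of the root given $S_n=k$ and their
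unconditional law. Let $\alpha$ be the largest real part of a root
$\lambda\ne2$ of
\begin{equation}\label{ind}
 \lambda(\lambda+1)\cdots(\lambda+m-2)=m!.
\end{equation}
We prove that $\Delta_n(k)\to0$ in the range
\[
 |k-\phi n|\ \begin{cases}
 \le\delta n,&\text{if }3\le m\le13,\\
 =o(n^{2-\alpha}),&\text{if }14\le m\le26,
 \end{cases}
\]
for some $\delta>0$, and that the second range cannot be enlarged. The exponent
$2-\alpha$ passes through $1$ between $m=13$ and $m=14$, and through $\frac12$
between $m=26$ and $m=27$; see Table~\ref{tab}. The two thresholds of
\cite{CFHN} are thus the two ends of one critical line.

\begin{table}[h]
\centering
\begin{tabular}{|c||c|c|c|c|c|c|c|c|}\hline
$m$&13&14&16&18&20&22&24&26\\\hline
$2-\alpha$&1.045&0.960&0.827&0.728&0.652&0.591&0.542&0.501\\\hline
\end{tabular}
\caption{\emph{The critical exponent, from the values of $\alpha$ in
\cite{CFHN}.}}\label{tab}
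\end{table}

Linear deviations have a stronger effect when $m\ge14$. Given
$S_n=\lfloor xn\rfloor$, the relative sizes of the subtrees of the root have,
relative to their usual uniform law, a density close to
\begin{equation}\label{Phi}
 \Phi_t(y_1,\dots,y_m)=\frac{\Psi(t+\log y_1)\cdots\Psi(t+\log y_m)}{\Psi(t)},
\end{equation}
where $\Psi$ is a non-constant periodic function and $t$ advances like $\log n$.
This holds for all but countably many admissible $x$. So the conditioned tree
prefers subtree sizes near a geometric progression. Moreover, $\Psi$ is
\emph{the same function} for all these $x$ close to $\phi$, on either side. A
linear excess or deficit of nodes, however small its slope, reorganizes the root
by a fixed amount.

The reason is an instability. The moment generating functions of $S_n$ obey a
nonlinear recurrence, which becomes an autonomous dynamical system in the
variable $\log n$. The ordinary tree is its equilibrium. For $m\ge14$, every
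exponential tilt pushes the system away from this equilibrium and onto a limit
cycle.

\section{Space requirement, path length and conditioning}

\subsection{The model}

Fix $m\ge3$. A tree with at most $m-2$ keys is \emph{terminal}: it is empty or
consists of one node. In a random tree with $n\ge m-1$ keys, the root holds
$m-1$ keys. The vector $(I_1,\dots,I_m)$ of the numbers of keys in its subtrees
is uniform on the $\binom n{m-1}$ compositions of $n-m+1$ into $m$ nonnegative
parts. Given this vector, the subtrees are independent random trees. The
\emph{size} of a subtree is its number of keys, and $K_n$ is the sum of the
depths of all keys.

Put $X_n:=S_n+\frac1{m-1}$. Then $X_0=\frac1{m-1}$, $X_j=\frac m{m-1}$ for
$1\le j\le m-2$, and
\begin{equation}\label{add}
 X_n\stackrel d=\sum_{1\le r\le m}X^{(r)}_{I_r},\qquad
 n+1=\sum_{1\le r\le m}(I_r+1)\qquad(n\ge m-1).
\end{equation}

For $h\ge1$, let $\bI^{(h)}$ be the list of the sizes of all subtrees rooted at
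depth at most $h$. Its \emph{frontier} consists of the subtrees at depth $h$ and
the terminal subtrees above them, at most $m^h$ in all. Define
\[
 \Delta^{(h)}_n(k):=d_{\mathrm{TV}}\bigl(\mathcal L(\bI^{(h)}\mid S_n=k),\,
 \mathcal L(\bI^{(h)})\bigr).
\]
Throughout, $V=(V_1,\dots,V_m)$ is uniform on the simplex; it is the limit in law
of $(I_1,\dots,I_m)/n$. The \emph{tilted law} $\Prob_\theta$ has density
$e^{\theta S_n}/\E e^{\theta S_n}$ with respect to $\Prob$.

\subsection{Earlier results}

We use the following facts; see \cite{Mah,MP,CH,CFHN}. The roots of \eqref{ind}
are simple. We have $\alpha<1$ for $m\le13$, $1<\alpha<\frac32$ for
$14\le m\le26$, and $\alpha>\frac32$ for $m\ge27$. With
$\phi:=1/(2\sum_{2\le j\le m}j^{-1})$ we have $\E S_n\sim\phi n$, and for
$m\ge14$
\begin{equation}\label{mean}
 \E X_n=\phi(n+1)+\Re\bigl(An^{\alpha-1+i\beta}\bigr)+o(n^{\alpha-1}),
 \qquad A\ne0,\quad\beta>0.
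\end{equation}
Also $\E K_n=2\phi n\log n+O(n)$, and $(K_n-\E K_n)/n$ converges in law to a
random variable $K$ \cite{NR}.

The central range of $S_n$ is well understood. Hwang \cite{Hw} found convergence
rates and local limit theorems for $m\le26$, and the oscillating regime is
described in \cite{CP,Ja}. Large deviations have been derived from explicitly
solvable differential equations for patterns in binary search trees \cite{FGM}
and for balanced urns with two colours \cite{FGP}; the case $m=3$ leads to such
an urn. We know of no earlier precise large deviation theorem for general $m$,
and of no earlier description of the conditioned tree.

Our starting point is the differential equation \eqref{ode} below, which goes
back to \cite{MP}. It is an Emden--Fowler equation. Kiguradze asked whether all
blow-up solutions of such equations follow a power law \cite[Problem 16.4]{KC}.
Log-periodic solutions were constructed, for suitable exponents, by Kozlov
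\cite{Ko} and by Astashova and Vasilev \cite{AV}. The theory of cyclic feedback
systems is due to Mallet-Paret and Smith \cite{MS}, and D\'iaz, Lazzo and
Schmidt \cite{DLS} applied it to blow-up problems. Here we must identify the
behaviour of the particular solutions that come from the tree, and transfer it to
coefficients and then to conditional laws. The last step follows the classical
pattern of tilting and local limit theorems, as in \cite{DF}.

\subsection{Large deviations, dependence and phase changes}

Our first result concerns the moment generating function.

\begin{thm}\label{T1}
The limit $\Lambda(\theta):=\lim n^{-1}\log\E e^{\theta S_n}$ exists for all real
$\theta$. It is continuously differentiable and strictly convex,
$\Lambda'(0)=\phi$, and $\Lambda'$ maps $\R$ onto
$J:=\bigl(\frac1{m-1},\frac m{2m-2}\bigr)$. Put
\[
 c_n=c_n(\theta):=e^{-(n+1)\Lambda(\theta)}\,\E e^{\theta X_n}.
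\]
For each $\theta$ there are a continuous, positive, periodic function
$\Psi_\theta$ and real numbers $\tau_n$ such that
\begin{equation}\label{prof}
 c_j=\Psi_\theta(\log j+\tau_n)+o(1),
\end{equation}
uniformly for $j/n$ in compact subsets of $(0,\infty)$. There is $\theta_0>0$
such that the following hold.
\begin{itemize}
\item[(i)] If $m\le13$ and $|\theta|<\theta_0$, then $\Psi_\theta\equiv1$.
\item[(ii)] If $m\ge14$, then $\Psi_\theta$ is non-constant for every
$\theta\ne0$. One and the same function $\Psi_\theta$ serves for all
$0<|\theta|<\theta_0$.
\end{itemize}
\end{thm}

The periodic factor reappears in the probabilities.

\begin{thm}\label{T2}
For all but countably many $x\in J$ the following holds, where
$\Lambda'(\theta)=x$. There is $\sigma>0$ such that, for $k=xn+O(\sqrt n)$,
\[
 \Prob(S_n=k)\sim\frac{\Psi_\theta(\log n+\tau_n)}{\sqrt{2\pi\sigma^2n}}
 \exp\Bigl((n+1)\Lambda(\theta)-\theta\bigl(k+\tfrac1{m-1}\bigr)
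 -\frac{(k-xn)^2}{2\sigma^2n}\Bigr).
\]
For each fixed $h$, the law of $\bI^{(h)}$ given $S_n=k$ has density $1+o(1)$,
uniformly, with respect to its law under $\Prob_\theta$. If $m\le13$, there are
no exceptional $x$ near $\phi$.
\end{thm}

The next theorem describes the dependence between $S_n$ and the top of the tree.

\begin{thm}\label{T3}
There is $\delta>0$ such that the following hold for each fixed $h\ge1$.
\begin{itemize}
\item[(i)] If $3\le m\le13$, then $\Delta_n^{(h)}(k)\to0$ uniformly for
$|k-\phi n|\le\delta n$.
\item[(ii)] If $14\le m\le26$, then, uniformly for
$d:=|k-\phi n|/n^{2-\alpha}\le\delta$,
\[
 C^{-1}d-o(1)\le\Delta_n^{(h)}(k)\le Cd+o(1),
\]
where $C$ depends only on $m$ and $h$.
\item[(iii)] If $m\ge14$, then for all but countably many $x\in J$ and
$k=xn+O(\sqrt n)$,
\[
 \liminf_{n\to\infty}\Delta_n^{(h)}(k)\ge
 \tfrac12\min_t\E|\Phi_t(V)-1|>0,
\]
where $\Phi_t$ is given by \eqref{Phi} with $\Psi=\Psi_\theta$ and
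$\Lambda'(\theta)=x$. Given $S_n=k$, the vector $(I_1,\dots,I_m)/n$ has no limit
law.
\end{itemize}
\end{thm}

In the independent regimes, the conclusion extends to the path length.

\begin{thm}\label{T4}
Suppose that $m\le13$ and $|k-\phi n|\le\delta n$, or that $14\le m\le26$ and
$k-\phi n=o(n^{2-\alpha})$. Then, given $S_n=k$,
\[
 \frac{K_n-\E K_n}{n}-s_n\stackrel d\longrightarrow K.
\]
Here $s_n$ is deterministic, $s_n=O(|k-\phi n|/n)$ in the first case, and $s_n=0$
in the second.
\end{thm}

Section~\ref{S3} derives the asymptotics of $c_n$. Section~\ref{S4} studies the
tilted tree and completes the proofs. Section~\ref{S5} lists what we have not
proved. Below, $C$ and $\kappa$ denote large and small positive constants. They
and all $O$-terms are uniform for $\theta$ in compact sets, unless $\theta$ is
fixed.

\section{Asymptotics of the moment generating function}\label{S3}

\subsection{A cyclic system}

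Let $b_n:=\E e^{\theta X_n}$, and define $\Lambda(\theta)$ for the moment as
$\limsup n^{-1}\log b_n$. Since $0<X_n\le n+1$, this function is finite and
Lipschitz. By \eqref{add},
\begin{equation}\label{rec}
 c_n=\E\prod_{1\le r\le m}c_{I_r}\qquad(n\ge m-1).
\end{equation}
So $Y(z):=\sum_nc_nz^n$ has radius of convergence $1$ and satisfies
\begin{equation}\label{ode}
 Y^{(m-1)}=(m-1)!\,Y^m.
\end{equation}
Put $z=1-e^{-t}$ and $v_j(t):=(1-z)^{j+1}Y^{(j)}(z)/j!$. Then
$\bv=(v_0,\dots,v_{m-2})$ solves
\begin{equation}\label{sys}
 v_j'=(j+1)(v_{j+1}-v_j)\quad(0\le j\le m-2),\qquad v_{m-1}:=v_0^m,
\end{equation}
with $v_j(0)=c_j$. The only positive equilibrium is $\one=(1,\dots,1)$, which
corresponds to $Y=1/(1-z)$.

Call a positive solution of \eqref{sys} \emph{critical} if the corresponding
solution of \eqref{ode} blows up exactly at $z=1$. Every solution that stays in
a compact subset of $(0,\infty)^{m-1}$ is critical. So is our solution
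$\bv=\bv(\cdot\,;\theta)$: otherwise \eqref{ode} would continue $Y$ analytically
through $1$, contradicting Pringsheim's theorem.

\begin{lem}\label{Lbound}
\emph{(a)} If $\bv$ and $\tilde\bv$ are critical, there is no $t$ with
$v_j(t)>\tilde v_j(t)$ for all $j$.

\emph{(b)} We have $\kappa\le v_j(t;\theta)\le C$ for $t\ge0$. For $t\ge m$ the
constants depend only on $m$.
\end{lem}

\begin{proof}
(a) Otherwise $Y^{(j)}(z_0)>\tilde Y^{(j)}(z_0+\eta)$ for some $z_0$, some
$\eta>0$ and all $j\le m-2$. Equation \eqref{ode} is autonomous and its right
side is increasing. Hence $Y(z)\ge\tilde Y(z+\eta)$ for $z\ge z_0$, and $Y$ blows
up before $1$.

(b) By \eqref{sys}, $v_j(t+1)\ge\kappa v_j(t)$ and
$v_j(t+1)\ge\kappa v_{j+1}(t)$. Going around the cycle gives
\[
 v_i(t+m)\ge\kappa\min\{v_j(t),v_j(t)^m\}\qquad(0\le i,j\le m-2),
\]
with $\kappa$ depending only on $m$. By (a), at each time some coordinate is at
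least $1$ and some coordinate is at most $1$. The first fact gives
$v_i(t+m)\ge\kappa$, and the second gives $v_j(t)\le1/\kappa$. For $t\le m$, use
$v_j'\ge-(m-1)v_j$.
\end{proof}

\subsection{Sign changes and periodic orbits}

For $\bw\ne0$, let $s(\bw)$ be the number of sign changes in the cyclic sequence
$w_0,\dots,w_{m-2}$ after zeros are deleted, and let $s(0)=0$. The function $s$
takes even values and is lower semicontinuous. Call $\bw$ \emph{nondegenerate} if
the two cyclic neighbours of each zero coordinate have strictly opposite signs.
Near such a vector, $s$ is constant.

We use the following results of Mallet-Paret and Smith \cite[Proposition 1.1 and
Main Theorem]{MS}. They apply because in \eqref{sys} each $v_j'$ depends only on
$v_j$ and on the next coordinate, and has positive derivative in the latter. Let
$\bw$ be the difference of two distinct positive solutions.
\begin{itemize}
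\item[(M1)] $s(\bw(t))$ is nonincreasing. If it is constant on an open interval,
then $\bw(t)$ is nondegenerate there.
\item[(M2)] The limit set of a relatively compact forward orbit is an
equilibrium, or a non-constant periodic orbit, or consists of equilibria and of
orbits that tend to the set of equilibria in both time directions. The
projection $\pi\bv:=(v_0,v_1)$ is injective on the limit set.
\end{itemize}
(In \cite{MS} the count is defined for nondegenerate vectors. Monotonicity
extends to all vectors: give each zero a small value with the sign of the
preceding nonzero entry, and use lower semicontinuity.) By (M1) and
Lemma~\ref{Lbound}(a),
\begin{equation}\label{two}
 s(\bv(t)-\tilde\bv(t))\ge2\quad\text{for distinct critical solutions.}
\end{equation}

\begin{lem}\label{Lrep}
Let $m\ge14$. There is $\eta>0$ such that $\one$ is the only solution with
$s(\bv(t)-\one)\le2$ and $|\bv(t)-\one|\le\eta$ for all $t\ge0$.
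\end{lem}

\begin{proof}
The eigenvalues of \eqref{sys} at $\one$ are the roots $\mu$ of
\[
 P(\mu):=\prod_{1\le j\le m-1}(1+\mu/j)=m,
\]
that is, $\mu=\lambda-1$ with $\lambda$ a root of \eqref{ind}. The eigenvector
$\mathbf e$ has coordinates $e_j=\prod_{1\le i\le j}(1+\mu/i)$.

On the real line, $|P|<m$ exactly on $(-m-1,1)$, and $|P|$ increases with
$\Im\mu>0$. So in the upper half-plane the level set $|P|=m$ is a graph over this
interval. As $P'$ has only real zeros, $\arg P=\sum_j\arg(1+\mu/j)$ increases
strictly along this arc, starting from $0$ at $\mu=1$. The $\ell$th non-real root
on the arc therefore has $\arg P=2\pi\ell$, and the real parts decrease with
$\ell$. Each factor of $P$ has argument in $(0,\pi)$. Hence
$s(\Re(\gamma\mathbf e))=2\ell$ whenever no coordinate vanishes. The endpoint
$-m-1$, if it is a root, has an alternating eigenvector.

The root with $\ell=1$ has real part $\alpha-1>0$. So a nonzero solution $\bw$ of
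the linearized system that is bounded on $[0,\infty)$ involves only roots with at
least four sign changes. Its dominant term shows that $s(\bw(t))\ge4$ for some
large $t$.

Suppose the lemma fails for $\eta=1/i$, with solutions $\bv^{(i)}\ne\one$. Let
$M_i:=\sup_{t\ge0}|\bv^{(i)}(t)-\one|$, and shift time so that
$|\bv^{(i)}(0)-\one|\ge M_i/2$. A subsequence of $(\bv^{(i)}-\one)/M_i$ converges
to a nonzero bounded solution of the linearized system with $s\le2$. This is
impossible.
\end{proof}

\begin{pro}\label{Pcyc}
The limit set $\Gamma_\theta$ of $\bv(\cdot\,;\theta)$ is $\{\one\}$ or a
non-constant periodic orbit. If $m\ge14$, it is a non-constant periodic orbit for
every $\theta\ne0$, and it is the same orbit for all sufficiently small
$\theta\ne0$.
\end{pro}

\begin{proof}
If $m\le13$, then $\one$ is hyperbolic with one unstable direction. Its unstable
manifold consists of the solutions $v_j=(1+\gamma e^t)^{-j-1}$, which are not
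critical unless $\gamma=0$. So there is no orbit connecting $\one$ to itself, and
(M2) gives the claim. The case $\theta=0$ is trivial.

Let $m\ge14$ and $\theta\ne0$. The number $v_j(0)-1$ has the sign of
$\log c_j=\theta X_j-(j+1)\Lambda(\theta)$. This is affine in $j$ for
$1\le j\le m-2$. So $s(\bv(0)-\one)$ is at most $3$, and hence at most $2$. Also
$\bv(0)\ne\one$, since $c_1=c_2=1$ would force $\theta=0$. By (M1) and
semicontinuity, $s(\bp-\one)\le2$ on the orbit and on $\Gamma_\theta$. By
Lemma~\ref{Lrep}, neither the orbit nor any non-constant orbit in
$\Gamma_\theta$ tends to $\one$. By (M2), $\Gamma_\theta$ is a non-constant
periodic orbit.

Let $\mathcal A$ be the closure of $\bigcup_{\theta\ne0}\Gamma_\theta$. By
Lemma~\ref{Lbound}(b) it is a compact invariant subset of $(0,\infty)^{m-1}$, and
$s(\bp-\one)\le2$ on it. We claim that $\one\notin\mathcal A$. Suppose that points
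$\bp_i\in\Gamma_{\theta_i}$ tend to $\one$. Each $\Gamma_{\theta_i}$ leaves the
ball of Lemma~\ref{Lrep}. Take the last point on its boundary before $\bp_i$. The
travel time from this point to $\bp_i$ tends to infinity. A limit of these
boundary points thus has its whole forward orbit in the ball, contradicting
Lemma~\ref{Lrep}.

By \eqref{two} and (M1), $\bp-\one$ is nondegenerate with $s=2$ for all
$\bp\in\mathcal A$. In particular $(1,1)\notin\pi\mathcal A$. By (M2), each
$\pi\Gamma_{\theta'}$ is a Jordan curve. It surrounds $(1,1)$, for the following
reason. The function $v_0-1$ changes sign on $\Gamma_{\theta'}$, since otherwise
\eqref{sys} and periodicity would give $s=0$. And since $v_0'=v_1-v_0$, the line
$v_0=1$ is crossed to the right above $(1,1)$ and to the left below it.

As $\theta\to0$, $\bv(0;\theta)\to\one$. So for small $\theta$, compactness shows
that $\bv(0;\theta)-\bp$ is nondegenerate with $s=2$ for all $\bp\in\mathcal A$,
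and that $\pi\bv(0;\theta)$ lies inside every curve $\pi\Gamma_{\theta'}$. By (M1)
and \eqref{two}, the difference between $\bv(\cdot\,;\theta)$ and any solution in
$\mathcal A$ keeps $s=2$, and so stays nondegenerate. Hence $\pi\bv(t;\theta)$
never meets $\pi\Gamma_{\theta'}$, and $\pi\Gamma_\theta$ lies in the closed
interior of $\pi\Gamma_{\theta'}$.

If $\theta'$ is also small, the roles can be exchanged, so the two curves
coincide. The relation $v_0'=v_1-v_0$ and analyticity then determine $v_0(t)$ up
to a time shift, and $v_0$ determines the other coordinates.
\end{proof}

\subsection{Coefficient asymptotics}

So far we know $Y$ only on the real axis. We next bound it in the disc.

\begin{lem}\label{Ldisc}
For $|z|<1$ we have $|Y(z)|\le C/|1-z|$.
\end{lem}

\begin{proof}
Lemma~\ref{Lbound} gives $Y^{(j)}(\rho)\asymp(1-\rho)^{-j-1}$ for $0\le\rho<1$
and $j\le m-1$. Fix $j\le m-2$ and $\rho\in[\frac12,1)$. Let $M$ be a random
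integer with $\Prob(M=n)$ proportional to $\binom njc_n\rho^n$, and put
$\xi:=(1-\rho)(M-j)$. Then
\[
 \E\xi\asymp1,\qquad \E e^{\xi/2}\le C,\qquad
 \E e^{-p\xi}\ge\kappa(1+p)^{-j-1}\quad(p>0).
\]
The first and last estimates prevent $\xi$ from concentrating at its mean, so
$\Var(\xi)\ge\kappa$. Hence $|\E e^{\pm i\eta\xi}|\le1-\kappa$ for a suitable
fixed $\eta>0$.

Let $z=\rho e^{i\omega}$ with $0<|\omega|\le\pi$, and put
$\rho_0:=\max\{\frac12,1-|\omega|/\eta\}$. There is a constant $\gamma<1$ with
\[
 |Y^{(j)}(\rho_0e^{i\omega})|\le\gamma^{m-1}Y^{(j)}(\rho_0)\qquad(j\le m-2).
\]
For $|\omega|\le\eta/2$ this is the bound just proved. For larger $|\omega|$ it
holds because, at $\rho_0=\frac12$, $M$ takes the values $j$ and $j+1$ with
probabilities bounded below.

Note that $1-\rho_0\asymp|\omega|$ and $|1-z|\asymp1-\rho+|\omega|$. If
$\rho\le\rho_0$, the bound $|Y(z)|\le Y(\rho)$ suffices. For $\rho>\rho_0$,
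consider $\tilde Y(\rho):=\gamma Y(\rho_0+\gamma(\rho-\rho_0))$. It solves
\eqref{ode}, and $\tilde Y^{(j)}(\rho_0)\ge|Y^{(j)}(\rho_0e^{i\omega})|$ for
$j\le m-2$. Comparison along the ray gives
\[
 |Y(z)|\le\tilde Y(\rho)\le\frac C{(1-\gamma)(1-\rho_0)}\le\frac C{|1-z|}.
 \qedhere
\]
\end{proof}

\begin{lem}\label{Lprof}
We have $\kappa\le c_n\le C$ for all $n$. Suppose that $N\to\infty$, that
$\theta=\theta_N$ is bounded, and that $\bv(\log N+\cdot)$ converges to a solution
$\bv^*$ defined on $\R$. Then $c_{\lfloor Ny\rfloor}\to\psi(y)$ locally uniformly
on $(0,\infty)$, where $\psi$ is continuous and positive, and
\begin{equation}\label{lap}
 \int_0^\infty\psi(y)e^{-py}\dd y=\frac{v_0^*(-\log p)}p\qquad(p>0).
\end{equation}
\end{lem}

\begin{proof}
Put $Y_N(p):=N^{-1}Y(e^{-p/N})$. By \eqref{ode} and Cauchy's formula,
\begin{equation}\label{cauchy}
 c_n=\frac{N^{m-1}}{\binom n{m-1}}\cdot\frac1{2\pi}\int_{-\pi N}^{\pi N}
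 Y_N(1+iu)^m\,e^{(n-m+1)(1+iu)/N}\dd u.
\end{equation}
Lemma~\ref{Ldisc} gives $|Y_N(1+iu)|\le C/|1+iu|$. Taking $N=n$ shows that
$c_n\le C$.

Under the hypothesis, $Y_N(p)\to v_0^*(-\log p)/p$ for $p>0$. By Vitali's theorem,
$Y_N$ converges on $\Re p>0$. Dominated convergence in \eqref{cauchy} gives a
bounded continuous limit $\psi\ge0$. Passing to the limit in the sum defining
$Y_N$ gives \eqref{lap}, and passing to the limit in \eqref{rec} gives
$\psi(y)=\E\prod_r\psi(yV_r)$.

The open set $\{\psi>0\}$ is therefore closed under sums of $m$ elements. It
accumulates at $0$, by \eqref{lap} and $v_0^*\ge\kappa$. So it is all of
$(0,\infty)$. By Lemma~\ref{Lbound}, every sequence $(N,\theta_N)$ with
$N\to\infty$ and $\theta_N$ bounded has a subsequence satisfying the hypothesis.
Hence $c_n\ge\kappa$.
\end{proof}

In particular, the limit defining $\Lambda$ exists. Let $\bv^*$ be a solution
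with orbit $\Gamma_\theta$. Define $\Psi_\theta(t):=\psi(e^t)$ by \eqref{lap}, and
choose $\tau_n$ with $\bv(\log n)-\bv^*(\log n+\tau_n)\to0$. By uniqueness of
Laplace transforms, a time shift of $\bv^*$ shifts $\Psi_\theta$ by the same
amount. So $\Psi_\theta$ is periodic, and it is constant only if
$\bv^*\equiv\one$. Applying Lemma~\ref{Lprof} along subsequences on which
$\log n+\tau_n$ converges modulo the period gives \eqref{prof}. With
Proposition~\ref{Pcyc}, this proves Theorem~\ref{T1}(ii). The properties of
$\Lambda'$ are proved in Section~\ref{S41}, and part (i) in Section~\ref{S44}.

\section{The tree conditioned on its space requirement}\label{S4}

\subsection{The tilted tree}\label{S41}

Conditioning on $S_n=k$ gives the same law under $\Prob$ and $\Prob_\theta$. Under
$\Prob_\theta$, the subtrees of the root are independent given their sizes, and
each has the tilted law. The law of $\bI^{(h)}$ has density
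\begin{equation}\label{dens}
 c_n^{-1}\prod_{\text{frontier}}c_{\text{size}}
\end{equation}
with respect to its law under $\Prob$. For fixed $h$, this density is bounded
above and below.

We shall meet recurrences of the form
\begin{equation}\label{lin}
 f_n=\E_\theta\sum_rf_{I_r}+g_n\quad(n\ge m-1),\qquad f_n=g_n\quad(n\le m-2).
\end{equation}
Consider the Markov chain that starts at $n$, splits its current state $i$
according to $\Prob_\theta$, and moves to $I_r$ with probability
$(I_r+1)/(i+1)$. It stops at a terminal size. Then
\begin{equation}\label{spine}
 \frac{f_n}{n+1}=\E\sum_{j\text{ visited}}\frac{g_j}{j+1}.
\end{equation}
We have $\Prob(I_1=j)=\binom{i-1-j}{m-2}/\binom i{m-1}$ for a tree of size $i$. By
\eqref{dens}, the transition probability from $i\ge2m$ to $j$ is at most
$C(j+1)/i^2$, and it is at least $\kappa(j+1)/i^2$ if $j\le i/2$. This has two
consequences.
\begin{itemize}
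\item[(W1)] The expected number of visits to any interval $[L,2L]$ is bounded.
\item[(W2)] For $n>L\ge2m$, the law $\nu$ of the first state in $[0,L]$ satisfies
$\nu(j)\le C(j+1)/L^2$, and $\nu(j)\ge\kappa(j+1)/L^2$ for $j\le L/2$.
\end{itemize}
For (W2), condition on the last state above $L$.

\begin{lem}\label{Lren}
Let $\epsilon>0$. If $|g_n|\le(n+1)^{1-\epsilon}$ in \eqref{lin}, then $f_n/(n+1)$
converges, uniformly in $g$ and locally uniformly in $\theta$.
\end{lem}

\begin{proof}
Put $u_n:=f_n/(n+1)$. By (W1), $u_n$ is bounded, and
$u_n=\sum_j\nu(j)u_j+O(L^{-\epsilon})$ for $n>L$. By (W2), the laws $\nu$ for two
starting points share mass at least $\kappa$, and each gives mass $O(\eta^2)$ to
$[0,\eta L]$ once $\eta L\ge1$. Hence
\[
 \operatorname*{osc}_{j>L}u_j\le(1-\kappa)\operatorname*{osc}_{j>\eta L}u_j
 +O(\eta^2+L^{-\epsilon}).
\]
Take suprema over $g$ and $\theta$, let $L\to\infty$, and then let $\eta\to0$.
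\end{proof}

\begin{lem}\label{Lchar}
For $n\ge2m$ and $|u|\le\pi$, we have
$\chi_n(u):=|\E_\theta e^{iuS_n}|\le e^{-\kappa u^2n}$.
\end{lem}

\begin{proof}
Put $B:=2m^2$, $G(j):=j+1+2B$ for $j\ge2m$, and $G(j):=0$ otherwise. We prove
$\chi_n\le e^{-\kappa u^2G(n)}$ by induction, using
$\chi_n\le\E_\theta\prod_r\chi_{I_r}$.

A tree of size $m+1$ can have two or three nodes, and it can occur as a subtree of
the root whenever $n\ge2m$. So $S_n$ takes two consecutive values, and the bound
holds on any bounded range of $n$ if $\kappa$ is small.

For large $n$, at least one $I_r$ is at least $2m$, which gives
$\sum_rG(I_r)\ge G(n)-B$. With probability at least $\frac34$, two of them are,
which gives $\sum_rG(I_r)\ge G(n)+B$. The induction closes because
$\frac14e^y+\frac34e^{-y}\le1$ for $0\le y\le\log3$.
\end{proof}

Letting $u\to0$, and by Fourier inversion, we obtain for $n\ge2m$
\begin{equation}\label{anti}
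 \Var_\theta(S_n)\ge\kappa n,\qquad\max_k\Prob_\theta(S_n=k)\le C/\sqrt n.
\end{equation}

By Lemma~\ref{Lren}, the derivatives $\E_\theta X_n/(n+1)$ of $(\log b_n)/(n+1)$
converge locally uniformly. So $\Lambda$ is continuously differentiable and
$\Lambda'(0)=\phi$. It is strictly convex by \eqref{anti}. By \eqref{add},
$X_n/(n+1)$ always lies in the closure of $J$. The two endpoints are attained by
perfectly balanced trees with $n+1=m^\ell$ and $n+1=2m^\ell$, and these trees have
probability at least $e^{-Cn}$. Hence $\Lambda'(\R)=J$.

\subsection{A local limit lemma}

\begin{lem}\label{LLT}
Let $\theta$, $x$ and $\sigma$ be bounded and depend on $n$. Suppose that for each
real $u$, uniformly in $j\le n$,
\begin{equation}\label{clt}
 \E_\theta\exp\Bigl(iu\,\frac{X_j-x(j+1)}{\sqrt n}\Bigr)
 =\exp\Bigl(-\frac{\sigma^2u^2j}{2n}\Bigr)+o(1).
\end{equation}
Then, for fixed $h$, uniformly in $k$ and in the value of $\bI^{(h)}$,
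\[
 \sqrt{2\pi\sigma^2n}\;\Prob_\theta(S_n=k\mid\bI^{(h)})
 =e^{-(k-xn)^2/(2\sigma^2n)}+o(1).
\]
In particular, if $k=xn+O(\sqrt n)$, the law of $\bI^{(h)}$ given $S_n=k$ has
density $1+o(1)$, uniformly, with respect to its law under $\Prob_\theta$.
\end{lem}

\begin{proof}
Lemma~\ref{Lchar} shows that $\sigma$ is bounded below. Given $\bI^{(h)}$, $X_n$
is a sum of at most $m^h$ independent variables $X_j$ with $\sum(j+1)=n+1$. By
\eqref{clt}, the characteristic function of $(X_n-x(n+1))/\sqrt n$ is
$e^{-\sigma^2u^2/2}+o(1)$. The largest frontier subtree has size of order $n$, so
Lemma~\ref{Lchar} gives an integrable Gaussian bound on $|u|\le\pi\sqrt n$.
Fourier inversion proves the first claim, and Bayes' formula the second.
\end{proof}

\subsection{Linear deviations}

Call $\theta$ \emph{regular} if
\[
 D_n:=\E_\theta X_n-(n+1)\Lambda'(\theta)=O(n^{1/4}).
\]
For $m\ge27$, \eqref{mean} shows that $\theta=0$ is not regular. This behaviour is
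exceptional.

\begin{pro}\label{Preg}
All but countably many $\theta$ are regular.
\end{pro}

\begin{proof}
\emph{Step 1.} Let $\Gamma$ be $\{\one\}$ or a periodic orbit. We show that
$\Gamma$ has a bounded open neighbourhood $U$ such that any two solutions staying
in $U$ for $t\ge0$ satisfy
\begin{equation}\label{slow}
 |\bv(t)-\tilde\bv(t)|\le Ce^{t/4}|\bv(0)-\tilde\bv(0)|.
\end{equation}
This is the usual cone argument for centre-stable manifolds. Take a Poincar\'e
return map at a point of $\Gamma$, or the time-one map if $\Gamma=\{\one\}$. Split
its derivative into the parts with eigenvalues of modulus $>1$ and $\le1$, and use
adapted norms. Write $(d_u,d_s)$ for the difference of two points. For small
$\eta$, and close enough to the fixed point, one step gives
\[
 |d_u'|\ge(1+4\eta)|d_u|-\eta M,\qquad|d_s'|\le(1+\eta)|d_s|+\eta M,\qquad
 M:=\max\{|d_u|,|d_s|\}.
\]
If $|d_u|>|d_s|$, this inequality persists and $|d_u|$ grows geometrically. That is
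impossible for two orbits that stay close to $\Gamma$. So $|d_u|\le|d_s|$ at every
return, and $M$ grows by a factor of at most $1+2\eta$. The return times of the
two orbits differ by $O(M)$ at each step. For small $\eta$, \eqref{slow} follows.

\emph{Step 2.} The compact subsets of $\R^{m-1}$ form a separable space in the
Hausdorff metric, and those contained in a given open set form an open subset. So
countably many of the neighbourhoods $U$ suffice to contain each $\Gamma$. By
Proposition~\ref{Pcyc}, $\R$ is then a countable union of sets
\[
 \Theta_{U,T}:=\{\theta:\bv(t;\theta)\in U\text{ for all }t\ge T\},\qquad
 T\in\mathbb N.
\]
Each has at most countably many isolated points. Let $\theta$ be a non-isolated
point of one of them. Taking difference quotients in \eqref{slow} within this set
gives $|\partial_\theta\bv(t;\theta)|\le Ce^{t/4}$.

\emph{Step 3.} We have $\partial_\theta c_n=c_nD_n$. So $Z(z):=\sum_nc_nD_nz^n$
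solves $Z^{(m-1)}=m!\,Y^{m-1}Z$, and Step 2 says that
\[
 |Z^{(j)}(\rho)|\le C(1-\rho)^{-j-5/4}\qquad(0\le\rho<1,\ j\le m-2).
\]
For $y\le\frac12$, follow the arc $|1-z|=y$ inside the unit disc, starting from
$1-y$. By Lemma~\ref{Ldisc}, the vector $(y^jZ^{(j)})_j$ satisfies a linear
differential equation in the angle, with bounded coefficients. Points with
$|1-z|>\frac12$ are reached in the same way along rays from $0$. Thus
$|Z(z)|\le C|1-z|^{-5/4}$ in the disc. Cauchy's formula on $|z|=e^{-1/n}$ gives
\[
 \binom n{m-1}c_nD_n=m\,[z^{n-m+1}]Y^{m-1}Z=O(n^{m-3/4}).
\]
Since $c_n\ge\kappa$, $\theta$ is regular.
\end{proof}

\paragraph{Proof of Theorem~\ref{T2}.}
Let $\theta$ be regular and $x=\Lambda'(\theta)$. The variance $\Var_\theta(S_n)$
satisfies \eqref{lin} with
\[
 g_n=\E_\theta\Bigl(\sum_rD_{I_r}-D_n\Bigr)^2=O(n^{1/2}).
\]
By Lemma~\ref{Lren} and \eqref{anti}, $\Var_\theta(S_n)\sim\sigma^2n$ with
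$\sigma>0$.

Cut the tree into its maximal subtrees of size at most
$L:=\lfloor n^{1/3}\rfloor$, which we call pieces. Then
\[
 X_n-\E_\theta X_n=\sum_{\text{pieces}}(X-\E_\theta X)
 +\Bigl(\sum_{\text{pieces}}D_{\text{size}}-D_n\Bigr).
\]
The last term is a sum of orthogonal increments $\sum_rD_{I_r}-D_j$, one for each
subtree of size $j>L$. By \eqref{spine} and (W1), its variance is $O(nL^{-1/2})$.
Given the tree above the pieces, the terms of the first sum are independent and
bounded by $L+1=o(\sqrt n)$. By (W2), their total variance is $\sigma^2n+o(n)$ in
$L^1$. Lindeberg's theorem shows that $(X_n-xn)/\sqrt n$ is asymptotically normal
with variance $\sigma^2$.

This gives \eqref{clt} for $j\ge\eta n$. For $j<\eta n$, the bounds on the mean and
variance show that both sides of \eqref{clt} are $1+O(\eta)+o(1)$. So
Lemma~\ref{LLT} applies. It remains to use \eqref{prof} and
\[
 \Prob(S_n=k)=c_n\,e^{(n+1)\Lambda(\theta)-\theta(k+1/(m-1))}\,
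 \Prob_\theta(S_n=k).
\]
For $m\le13$, Section~\ref{S44} shows that all small $\theta$ are regular. \qed

\paragraph{Proof of Theorem~\ref{T3}(iii).}
Let $\theta\ne0$ be regular. By Theorem~\ref{T2}, \eqref{dens} and \eqref{prof},
the conditional law of $(I_1,\dots,I_m)$ has a density that differs by $o(1)$ in
$L^1$ from $\Phi_{\log n+\tau_n}(I_1/n,\dots,I_m/n)$.

We use the following observation. If $G$ is continuous and $\sum_rG(y_r)$ is
constant on the open simplex, then $G$ is affine on $(0,1)$. Indeed, since
$m\ge3$, we can fix $y_3,\dots,y_m$ and obtain Jensen's functional equation. If $G$
is also periodic in $\log y$, it must be constant.

Applied to $G(y)=\log\Psi_\theta(t+\log y)$, this shows that $\Phi_t\not\equiv1$ for
every $t$. Continuity and periodicity in $t$ give the positive lower bound.

If there were a limit law, then \eqref{prof}, applied along a subsequence and its
multiples, would give a $t$ with $\Phi_{t+u}=\Phi_t$ for all $u$. By the
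observation, $\Psi_\theta(\cdot+u)/\Psi_\theta(\cdot)$ would be constant for each
$u$. A periodic function with this property is constant, contrary to
Theorem~\ref{T1}(ii). \qed

\subsection{Small tilts}\label{S44}

Let $m\le26$. Put $a:=\alpha-1\in(0,\frac12)$ if $m\ge14$. If $m\le13$, fix $a$
with $\max\{\alpha-1,-\frac12\}<a<0$. Let $r_n:=\eta\min\{1,n^{-a}\}$, with
$\eta>0$ small and fixed. This scale is suggested by the moment estimates in
\cite{Hw}.

\begin{lem}\label{Lsmall}
There are analytic functions $\Lambda_n(\theta)=\phi\theta+O(|\theta|^2)$ and
$\ve_j(\theta)$ on the complex disc $|\theta|<r_n$ such that
\[
 b_j(\theta)=e^{(j+1)\Lambda_n(\theta)+\ve_j(\theta)},\qquad
 |\ve_j(\theta)|\le C|\theta|(j+1)^a\qquad(0\le j\le n).
\]
If $m\le13$, one may take $n=\infty$.
\end{lem}

\begin{proof}
For $\theta=0$, the solution of \eqref{lin} is
\begin{equation}\label{ett}
 f_n=g_n+\sum_\lambda\frac{m!}{Q'(\lambda)}\sum_{j<n}\frac{g_j}{j+1}
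 \prod_{j<i<n}\frac{i+\lambda}{i+1},
\end{equation}
where $Q(\lambda)$ is the left side of \eqref{ind} and $\lambda$ runs over the
roots of \eqref{ind}. This is the exact transfer formula of \cite{CH,FK}. To check
it, note that the generating functions satisfy
$(Q(\vartheta)-m!)(f-g)=m!\,g$ with $\vartheta=(1-z)\frac{\mathrm d}{\mathrm dz}$ and
zero initial conditions, and use partial fractions.

The root $\lambda=2$ contributes $2\phi(n+1)\sum_{j<n}g_j/((j+1)(j+2))$. For the
other roots, the product is $O(((n+1)/(j+1))^{\alpha-1})$. Define
\[
 \ell(g):=2\phi\sum_{j\ge0}\frac{g_j}{(j+1)(j+2)},\qquad
 (\mathcal Tg)_j:=f_j-(j+1)\ell(g).
\]
Then $(\mathcal Tg)_j=O((j+1)^{\alpha-1})$ for bounded $g$ supported on
$j\le m-2$. Also $(\mathcal Tg)_j=O((j+1)^\gamma)$ if $|g_j|\le(j+1)^\gamma$ and
$\alpha-1<\gamma<1$.

Give sequences $(\ve_j)_{j\le n}$ the norm $\|\ve\|:=\sup_j|\ve_j|/(j+1)^a$. Define
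$g(\ve)$ by $g_j:=\theta X_j$ for $j\le m-2$, $g_j:=0$ for $j>n$, and
\[
 g_j:=\log\E\exp\Bigl(\sum_r\ve_{I_r}\Bigr)-\E\sum_r\ve_{I_r}
 \qquad(m-1\le j\le n).
\]
Since $2a>-1$, we have $\E(I_1+1)^{2a}\le C(j+1)^{2a}$. So on a ball
$\|\ve\|\le M$ with $M\max\{1,n^a\}$ small, these last $g_j$ are
$O(M^2(j+1)^{2a})$, and their Lipschitz constants in $\ve$ are $O(M(j+1)^{2a})$.

Apply the bound on $\mathcal T$ with $\gamma=2a$ if $m\ge14$, and with $\gamma=a$
otherwise. The map $\ve\mapsto\mathcal Tg(\ve)$ then has norm at most
$C|\theta|+CM^2\max\{1,n^a\}$ and Lipschitz constant at most $CM\max\{1,n^a\}$.
For $M=2C|\theta|$ and small $\eta$, it is a contraction of the ball. Its fixed
point is analytic in $\theta$.

Put $\Lambda_n:=\ell(g(\ve))$. By \eqref{add}, $\exp((j+1)\Lambda_n+\ve_j)$ has the
same initial values and the same recurrence as $b_j$ for $j\le n$. Finally, the
terms $j\le m-2$ contribute $\phi\theta$ to $\Lambda_n$, and the others contribute
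$O(|\theta|^2)$ because $2a<1$.
\end{proof}

For $m\le13$ and small real $\theta$, taking $n=\infty$ gives
$\Lambda_\infty=\Lambda$, $c_j=e^{\ve_j}\to1$ and $D_j=\ve_j'(\theta)=O(1)$. This
completes the proofs of Theorems~\ref{T1} and~\ref{T2}.

\paragraph{Proof of Theorem~\ref{T3}(i) and (ii).}
On $|\theta|\le\frac34r_n$, Cauchy's estimates give
\[
 |\Lambda_n''|\le C,\quad|\Lambda_n'''|\le\frac C{r_n},\quad
 |\ve_j'|\le C(j+1)^a,\quad|\ve_j''|\le\frac{C(j+1)^a}{r_n}.
\]
As $a<\frac12$, we get $\Var_\theta(S_n)=(n+1)\Lambda_n''(\theta)+o(n)$ for real
$\theta$. So $\Lambda_n''\ge\kappa$ by \eqref{anti}. Hence, for
$|k-\phi n|\le\kappa nr_n$, there is a real $\theta$ with
\begin{equation}\label{saddle}
 \Lambda_n'(\theta)=k/n,\qquad|\theta|\le r_n/2,\qquad
 |\theta|\asymp|k-\phi n|/n.
\end{equation}
Taylor's formula gives \eqref{clt} with $x=k/n$, $\sigma^2=\Lambda_n''(\theta)$ and
error $O(1/(r_n\sqrt n))=o(1)$. By Lemma~\ref{LLT},
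\[
 \Delta_n^{(h)}(k)=\tfrac12\,\E\Bigl|\exp\Bigl(\sum_{\text{frontier}}
 \ve_{\text{size}}-\ve_n\Bigr)-1\Bigr|+o(1).
\]
If $m\le13$, the exponent is bounded and tends to $0$ in probability, uniformly in
$\theta$. This proves (i).

If $m\ge14$, then $|\theta|n^a\asymp d$, and the upper bound in (ii) follows. For the
lower bound it suffices to take $h=1$. We have
$\ve_j=\theta(\E X_j-\phi(j+1))+O(d^2)$ for $j\le n$. By \eqref{mean},
\[
 \Delta_n^{(1)}(k)=\tfrac12|\theta|n^a\,
 \E\Bigl|\Re\Bigl(An^{i\beta}\Bigl(\sum_rV_r^{a+i\beta}-1\Bigr)\Bigr)\Bigr|
 +O(d^2)+o(1).
\]
The expectation is a continuous function of $n^{i\beta}$ on the unit circle. It
never vanishes, because $\Re(\gamma y^{a+i\beta})$ is not affine in $y$ for any
$\gamma\ne0$. This proves (ii) for small $\delta$. \qed

\subsection{The path length}

\paragraph{Proof of Theorem~\ref{T4}.}
Choose $\theta$ as in \eqref{saddle}. For a subtree of size $j\ge m-1$, put
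\[
 T:=j-m+1+\sum_r\E K_{i}\big|_{i=I_r}-\E K_j.
\]
Then $|T|\le Cj$ and $\E T=0$. By Lemma~\ref{Lsmall},
$\E_\theta T=O(|\theta|j^{1+a})$.

The difference $G_j:=\E_\theta K_j-\E K_j$ satisfies \eqref{lin} with
$g_j=\E_\theta T$. If $m\le13$, then $G_j=O(|\theta|j)$, and $G_j/(j+1)$ converges
uniformly in $\theta$ by Lemma~\ref{Lren}. If $m\ge14$, then (W1) gives
$G_j=O(|\theta|j^{1+a})=o(n)$ uniformly for $j\le n$. In both cases, for fixed $h$,
\begin{equation}\label{dec}
 K_n-\E K_n-G_n=\sum_{\text{depth}<h}T+R_h+o(n),\qquad
 R_h:=\sum_{\text{frontier}}(K-\E_\theta K),
\end{equation}
where the $o(n)$ is deterministic.

By \eqref{dens}, $\E_\theta\sum_r(I_r+1)^2\le q(j+1)^2$ for all $j\ge m-1$, with a
constant $q<1$. Summing the orthogonal increments of the path length, each of order
at most the size of its subtree, gives $\E_\theta R_h^2\le Cq^hn^2$.

The first sum in \eqref{dec} is a function of $\bI^{(h)}$. By Theorem~\ref{T3}, its
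conditional law is within $o(1)$ of its law under $\Prob$. By \eqref{dec} with
$\theta=0$, this sum divided by $n$ approximates $K$ in law when $n\to\infty$ and
then $h\to\infty$.

It remains to bound $R_h$ under the conditioning. Split it into the contributions of
the $m$ subtrees of the root. With conditional probability $1-O(\epsilon)-o(1)$, all
$I_r$ are at least $\epsilon n$. Fix such sizes. The conditional law of one subtree
given $S_n=k$ then has density at most $C\epsilon^{-1/2}$ with respect to its tilted
law. Indeed, by \eqref{anti}, the other subtrees supply any required number of nodes
with probability at most $C/\sqrt{\epsilon n}$, while
$\Prob_\theta(S_n=k\mid\bI^{(1)})\ge\kappa/\sqrt n$ by Lemma~\ref{LLT}. Chebyshev's
inequality gives, for $y>0$,
\[
 \limsup_{n\to\infty}\Prob(|R_h|>yn\mid S_n=k)\le
 C\epsilon+C\epsilon^{-1/2}y^{-2}q^h.
\]
Let $h\to\infty$ and then $\epsilon\to0$. The theorem follows with $s_n=G_n/n$ for
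$m\le13$, and with $s_n=0$ for $m\ge14$. \qed

\section{Extensions and open questions}\label{S5}

\paragraph{Exceptional slopes.}
For $m\ge14$, some dependence is present at \emph{every} $x\in J\setminus\{\phi\}$.
The law $\Prob_\theta$ is a mixture of the conditional laws, and it concentrates on
$k=xn+o(n)$. Its root split stays at a positive distance from the uniform law, by
Theorem~\ref{T1}(ii) and the proof of Theorem~\ref{T3}(iii). By convexity of the
total variation distance, $\liminf\Delta_n^{(1)}(k_n)>0$ for some sequence
$k_n\sim xn$.

\paragraph{What is not proved.}
For $m\le13$ we have shown that $\Psi_\theta$ is constant only for small $\theta$.
The same conclusion for all $\theta$ would follow from the absence of periodic
orbits of \eqref{sys}, a case of Kiguradze's problem that we have not treated.

For $m\ge14$ we do not know whether $\Gamma_\theta$ is the same for all
$\theta\ne0$, whether $\tau_n$ can be taken constant, or whether Theorem~\ref{T2}
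has any exceptional slope other than $\phi$. We have not treated deviations strictly
between the orders $n^{2-\alpha}$ and $n$. Finally, Theorem~\ref{T3} establishes
dependence for the sizes of the subtrees. We expect, but have not proved, that in
case (iii) the conditioning also changes the leading constant $2\phi$ of the path
length.

\paragraph{Other trees.}
Median-of-$(2t+1)$ quicksort and the leaves of B-trees also lead to Emden--Fowler
equations. We expect the same phenomena there. For quicksort, the threshold should
lie between $t=28$ and $t=29$, where the covariance studied in \cite{CFHN} changes
its order.

\end{document}
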